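# A Short Proof of the Average-Case Hardness of Counting Subhypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Lincoln and Reyes showed that counting copies of a fixed $k$-vertex hypergraph $H$ in Erdős–Rényi hypergraphs is as hard, up to polylogarithmic factors, as counting its colorful copies in worst-case $k$-partite hypergraphs. We give a short, self-contained proof. The reduction throws the potential edges into random buckets, flips whole buckets, and adds the answers modulo a small prime $q$. It is correct because $q$ divides $\binom qi$ for $0<i<q$. The same argument counts all copies of $H$ in an arbitrary hypergraph, and it handles database queries with self-joins. An additional variance estimate allows the average-case algorithm to err with constant probability.

## 1 Introduction

Hypercliques, hypercycles and answers to join queries are all small patterns inside a large structure. A worst-case to average-case reduction for counting such patterns turns worst-case hardness conjectures into lower bounds for random inputs.

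Fu, Lincoln and Reyes [FLR25, Theorem 6.1] give such a reduction for every fixed hypergraph, including those whose edges have different sizes. Their proof composes three reductions and relies on a general self-reduction theorem for partite polynomials. In this paper, one congruence replaces both that theorem and the passage through random partite hypergraphs.

### 1.1 Random Hypergraphs Are as Hard as Arbitrary Ones

Fix a hypergraph $H$ with $k$ vertices and $e\ge1$ edges, and a rational constant $p\in(0,1)$. In the random hypergraph $\mathcal G(n,p)$, each potential edge appears independently with probability $p$.

Let $\operatorname{sub}(G)$ be the number of copies of $H$ in $G$, not necessarily induced. In the problem #HK, the $n$ vertices of $G$ come partitioned into $V_1,\dots,V_k$. We must count the *colorful* copies, those with exactly one vertex in each part.

**Theorem 1.1.** *There is a constant $\gamma=\gamma(H,p)>0$ with the following property. Suppose that, for all large $n$, an algorithm $A$ computes $\operatorname{sub}(G)$ for $G\sim\mathcal G(n,p)$ in time $T(n)$ with error probability at most $\gamma/\lg^e n$. Then both $\operatorname{sub}$ and #HK can be computed on every $n$-vertex input in time $\tilde O(T(n))$, with error probability at most $2^{-\lg^2 n}$.*

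**Theorem 1.2.** *The same conclusion holds if $A$ errs with probability at most $2^{-k-2}$.*

Theorem 6.1 of [FLR25] is the conclusion for #HK when $p=1/b$ for an integer $b\ge2$. Its error bound for $A$ is printed as
$$2^{-2^k}\,b^{-2^k}\,(\lg e\,\lg\lg e)^{-\omega(1)}.$$
The proof there requires error $1/\omega(\lg^e n\,(\lg\lg n)^e)$, so the $e$ inside the logarithms is evidently meant to be $n$. That statement follows from Theorem 1.1, and Section 3 is its entire proof. Theorem 1.2 also covers the bound as printed, since $2^{-2^k}b^{-2^k}\le2^{-k-2}$.

The conclusion for $\operatorname{sub}$ goes further. It gives the equivalence between unrestricted worst-case counting and average-case counting sought in [FLR25, Section 8.3], and it needs no color-coding.

### 1.2 Hypercycles and Databases

We recover two applications from [FLR25] in stronger form. The average-case lower bound for short hypercycles holds against constant error. The reduction for counting database queries no longer has to exclude self-joins.

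### 1.3 Context and Prior Works

Ball, Rosen, Sabin and Vasudevan [BRSV17] and Goldreich and Rothblum [GR18] used polynomial self-correction to prove fine-grained average-case hardness. Boix-Adserà, Brennan and Bresler [BBB19] obtained it for cliques in Erdős–Rényi hypergraphs. Their method was extended to other patterns in [DLV20, HS21, FLR25]. Goldreich [Gol20] gave a simple reduction for the parity of the clique count at $p=1/2$.

The proofs for exact counting in $\mathcal G(n,p)$ self-correct a polynomial over a finite field. They then write random field elements as weighted sums of random bits, which takes Fourier analysis when the bits are biased. That expansion needs a partite polynomial, so a further reduction must lead back to $\mathcal G(n,p)$. In [DLV20, FLR25], this last step is a recursion over the subpatterns of $H$. Section 3 needs none of these steps. It does keep the use of small primes and Chinese remaindering from [BBB19].

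The closest earlier argument is the local decoder of Bafna, Srinivasan and Sudan [BSS20] for polynomials on the Boolean cube in small characteristic. The idea of flipping random buckets is theirs, and Lemma 3.1 is a form of their interpolation lemma, which we prove afresh. We make the bucket probabilities depend on the input bit, so that any bias $p$ is produced exactly. We then apply the decoder, modulo many primes, directly to the uncolored count.

Amireddy, Behera, Paraashar, Srinivasan and Sudan [ABPSS25] locally correct low-degree polynomials over any abelian group, from constant error under the uniform distribution. For $p=1/2$, their theorem gives another route to a constant-error reduction, with a considerably longer proof.

Section 4 borrows from Hirahara and Shimizu [HS23] the idea of amplifying success by embedding a small random instance in a larger one. They apply it to triangle counting, among other problems; see [CMS26] for recent amplification results on triangle parity. Our induction in that section follows the pattern of Reed's majority-logic decoder [Ree54].

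### 1.4 Paper Structure

Section 2 fixes conventions. Sections 3 and 4 prove Theorems 1.1 and 1.2. Section 5 gives the applications, and Section 6 concludes.

## 2 Preliminaries

We fix a finite set of permitted positive edge sizes that includes the sizes in $H$. An $n$-vertex hypergraph is a table of $N$ bits, one for each potential edge. Algorithms may draw uniform integers from a range of polynomial size. Error probabilities include the algorithm's own randomness.

The notation $\tilde O$ hides powers of $\lg n$, with constants depending on the fixed parameters. As is implicit in [FLR25], $T$ is nondecreasing and at least the input length $N$. The latter assumption only pays for writing down queries.

An algorithm works *in the worst case* if it errs with probability at most $1/3$ on every input. Taking the majority of $O(\lg(1/\delta))$ independent runs lowers this to $\delta$. In particular, $O(\lg^2 n)$ runs give the error stated in our theorems. Inputs of bounded size are solved by brute force.

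We use Chebyshev's estimate that the product of the primes up to $Q$ is $2^{\Omega(Q)}$ [HW, Theorem 414].

We also use ordinary inclusion–exclusion. Let $V_i$, $i\in I$, be disjoint vertex sets, and write $V_J=\bigcup_{i\in J}V_i$. Then
$$\#\{\text{copies of $H$ in $G$ that meet every $V_i$}\}=\sum_{J\subseteq I}(-1)^{|J|}\operatorname{sub}(G-V_J).\tag{1}$$
Indeed, a copy that misses exactly the sets indexed by $M$ contributes $\sum_{J\subseteq M}(-1)^{|J|}$. This is $1$ if $M=\emptyset$ and $0$ otherwise.

**Definition 1.** A function $f:\{0,1\}^N\to\mathbb Z$ is *$d$-local* if it is a sum of integer-valued functions, each depending on at most $d$ coordinates.

## 3 The Worst-Case to Average-Case Reduction

### 3.1 Overview of Approach

Given a worst-case input, we form $q+d$ random buckets of coordinates and flip $q$ of the buckets in every possible way. Each resulting input is exactly an average-case instance. The values of a $d$-local function on these inputs add up to its original value modulo $q$.

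### 3.2 Flipping Buckets

Let $B_1,\dots,B_{q+d}$ be disjoint, possibly empty, sets of coordinates. For $x\in\{0,1\}^N$ and $S\subseteq[q+d]$, let $x^S$ be $x$ with every coordinate in $\bigcup_{j\in S}B_j$ flipped.

**Lemma 3.1.** *If $f$ is $d$-local and $q>d$ is prime, then*
$$\sum_{S\subseteq[q+d],\ |S|=q}f(x^S)\equiv f(x)\pmod q.$$

*Proof.* By linearity, assume that $f$ depends on at most $d$ coordinates. Choose $J\subseteq[q+d]$ of size exactly $d$ that includes the index of every bucket containing one of them. Then $f(x^S)=f(x^{S\cap J})$.

For $I\subseteq J$, a $q$-set $S$ with $S\cap J=I$ is obtained by omitting $|I|$ of the $q$ indices outside $J$. The sum therefore equals
$$\sum_{I\subseteq J}\binom q{|I|}f(x^I).$$
The term $I=\emptyset$ is $f(x)$. Every other coefficient is divisible by $q$, because $0<|I|<q$. ∎

### 3.3 Choosing the Buckets at Random

**Lemma 3.2.** *Fix integers $c,d\ge1$ and $\eta\in(0,1/2]$. There is $\gamma>0$ such that the following holds for all $n\ge2$. Let $f$ be $d$-local with values in $[0,n^c]$. Let $\mu$ be the product distribution in which coordinate $a$ equals $1$ with a given probability $p_a\in[\eta,1-\eta]$.*

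*Suppose $A$ computes $f(y)$ for $y\sim\mu$ with error probability at most $\gamma/\lg^d n$. Then $f$ can be computed in the worst case with $O(\lg^{d+2}n)$ calls to $A$ and $\tilde O(N)$ additional time.*

*Proof.* By Chebyshev's estimate, there is an integer $Q=O(\lg n)$ such that the primes in $[d/\eta,Q]$ have product greater than $n^c$. Choose the constant $\gamma$ so that $\binom{Q+d}{d}\gamma/\lg^d n\le1/3$.

Fix an input $x$ and one of these primes $q$, and note that $q>d$. Put
$$\pi_a=\begin{cases}p_a&\text{if }x_a=0,\\1-p_a&\text{if }x_a=1.\end{cases}$$
Independently for each coordinate $a$, choose at most one bucket to contain it, selecting each of $B_1,\dots,B_{q+d}$ with probability $\pi_a/q$. This is possible because
$$(q+d)\,\pi_a/q\le(1+\eta)(1-\eta)\le1.$$

For any fixed $q$-set $S$, the coordinates are flipped independently, coordinate $a$ with probability $\pi_a$. Hence $x^S$ has exactly the distribution $\mu$.

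Run $A$ on all $\binom{q+d}{d}$ inputs $x^S$. By the union bound, all answers are correct with probability at least $2/3$. In that case Lemma 3.1 shows that their sum is congruent to $f(x)$ modulo $q$.

For each prime, take the majority residue over $O(\lg n)$ independent trials, making the error at most $1/(3Q)$. With probability at least $2/3$ all residues are correct, and the Chinese remainder theorem recovers $f(x)$. There are $O(\lg^{d+2}n)$ queries, and each takes $\tilde O(N)$ time to prepare. ∎

### 3.4 Proof of Theorem 1.1

The function $\operatorname{sub}$ is a sum, over the copies of $H$ in the complete hypergraph, of the indicator that the copy's $e$ edges are present. It is therefore $e$-local, with values in $[0,n^k]$. Lemma 3.2, with all $p_a=p$, computes it in the worst case in time $\tilde O(T(n))$.

A copy of $H$ has $k$ vertices, so it is colorful exactly when it meets all of $V_1,\dots,V_k$. Thus (1) expresses #HK through $2^k$ values of $\operatorname{sub}$, each on at most $n$ vertices. Repeating each computation $O(\lg^2 n)$ times brings the total error below $2^{-\lg^2 n}$. ∎

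## 4 Constant Error Suffices

This section raises the permitted error from inverse-polylogarithmic to constant. The point is that fixing a small part of a random hypergraph rarely changes the probability that $A$ errs by much.

### 4.1 Conditioning on a Small Part

**Lemma 4.1.** *Let $G\sim\mathcal G(n,p)$, and let $\varphi(G)\in[0,1]$ depend only on the isomorphism type of $G$. If $m$ is a positive integer and $U$ is a fixed set of at most $n/m$ vertices, then $\mathbb E[\varphi\mid G[U]]$ has variance at most $1/m$.*

*Proof.* Call this variance $\sigma^2$. Take disjoint sets $U_1,\dots,U_m$ of size $|U|$, and let $Z_i=\mathbb E[\varphi\mid G[U_i]]-\mathbb E\varphi$. The $Z_i$ are independent and have mean zero. By symmetry, $\mathbb E[\varphi Z_i]=\mathbb E Z_i^2=\sigma^2$. Cauchy–Schwarz gives
$$m\sigma^2=\mathbb E\Big[\varphi\sum_iZ_i\Big]\le\Big(\mathbb E\Big(\sum_iZ_i\Big)^2\Big)^{1/2}=\sqrt m\,\sigma.$$
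Hence $\sigma^2\le1/m$. ∎

### 4.2 Proof of Theorem 1.2

It suffices to compute $\operatorname{sub}$ in the worst case, since #HK then follows as in Section 3.4. Make $A$ relabel its input by a uniformly random permutation before running. Its average error is unchanged, and its error on a particular input now depends only on the isomorphism type.

Let $n$ be large and put $L=\lceil\lg^{e+1}n\rceil$. Split the vertices into groups $W_1,\dots,W_L$, each of size at most $2n/L$. For $I\subseteq[L]$ with $1\le|I|\le k$, let $f_I(G)$ count the copies of $H$ that meet exactly the groups indexed by $I$. This function is $e$-local, has values in $[0,n^k]$, and depends only on $G[W_I]$.

The count $\operatorname{sub}(G)$ is the sum of these at most $L^k$ functions. We show by downward induction on $|I|$ that each can be computed in the worst case in time $\tilde O(T(n))$. By (1),
$$f_I(G)=\sum_{J\subseteq I}(-1)^{|J|}\operatorname{sub}(G-W_J)\;-\sum_{I'\supsetneq I,\ |I'|\le k}f_{I'}(G).\tag{2}$$
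The second sum is empty when $|I|=k$, which starts the induction.

**One trial.** Given a hypergraph $Y$ on $W_I$, extend it to $G$ on all $n$ vertices by including every other potential edge independently with probability $p$. Evaluate the first sum in (2) using $A$. Evaluate the second by induction, with total error at most $1/30$. If no call errs, the result is $f_I(G)=f_I(Y)$, whichever extension was drawn.

**Trials usually succeed for most $Y$.** The probability that some call to $A$ in the first sum errs is at most
$$\varepsilon(Y)=\sum_{J\subseteq I}\Pr\big[A\text{ errs on }G-W_J\ \big|\ G[W_I]=Y\big].$$
Now let $Y\sim\mathcal G(|W_I|,p)$. Every $G-W_J$ is then Erdős–Rényi, so $\mathbb E\,\varepsilon(Y)\le2^k\cdot2^{-k-2}=1/4$.

The term indexed by $J$ depends only on $G[W_{I\setminus J}]$. This part has at most $2kn/L$ vertices, while $G-W_J$ has at least $n/2$. Apply Lemma 4.1 to $G-W_J$, with $\varphi$ the error probability of $A$ and $m=\lfloor L/(4k)\rfloor$. Each term has variance $O(1/L)$, and hence so does their sum.

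By Chebyshev's inequality, $\varepsilon(Y)\le3/10$ except with probability $O(1/L)$. For every such $Y$, a trial errs with probability at most $3/10+1/30=1/3$.

**From most inputs to all inputs.** The majority of $O(\lg L)$ independent trials therefore computes $f_I$ on random $Y$ with error $O(1/L)=o(1/\lg^e n)$. Lemma 3.2 turns this into a worst-case algorithm for $f_I$. Each of the $k$ levels of the induction multiplies the running time by a polylogarithmic factor, so the total is $\tilde O(T(n))$. ∎

## 5 Applications to Hypercycles and Databases

### 5.1 Short Hypercycles

For $u<k$, the $u$-uniform $k$-hypercycle has vertex set $\mathbb Z_k$. Its edges are the $k$ windows of $u$ consecutive residues.

**Corollary 5.1.** *Let $3\le u<k$ and $k-\lceil k/3\rceil+1\le u$. Suppose $k$-hypercycles in the $u$-uniform $\mathcal G(n,p)$ can be counted in time $T(n)$ with error at most $2^{-k-2}$. Then $k$-hypercliques in $n$-vertex $3$-uniform hypergraphs can be detected in the worst case in time $\tilde O(T(kn))$.*

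*Proof.* We use the construction of Lincoln, Vassilevska Williams and Williams [LVW18]. Given a $3$-uniform hypergraph on $V$, take parts $V\times\{i\}$ for $i\in\mathbb Z_k$. For each window $D$, include the edge $\{(v_i,i):i\in D\}$ whenever the $v_i$ are distinct and all their triples are edges. This takes $O(n^u)$ time.

Any three residues cut $\mathbb Z_k$ into three arcs, one of length at least $\lceil k/3\rceil$. They therefore lie in a common window. A choice of one vertex per part spans at most $k$ edges, and it spans all $k$ exactly when $v_0,\dots,v_{k-1}$ form a hyperclique. So a colorful hypercycle exists if and only if a hyperclique does. Apply Theorem 1.2. ∎

In particular, the hypothesis that randomized $3$-uniform $k$-hyperclique detection needs $n^{k-o(1)}$ time implies the same bound for this average-case problem.

### 5.2 Counting Queries

**Corollary 5.2.** *Fix a conjunctive query with $d$ atoms and all variables free, allowing self-joins. On a domain of size $n$, let each fact of each relation $R$ appear independently with a constant rational probability $p_R\in(0,1)$. There is $\gamma>0$ such that a time-$T(n)$ algorithm counting the answers with error at most $\gamma/\lg^d n$ yields a worst-case algorithm running in time $\tilde O(T(n))$.*

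*Proof.* Whether an assignment is an answer depends on at most $d$ facts. The count is thus $d$-local and at most $n^r$, where $r$ is the number of variables. Apply Lemma 3.2. ∎

## 6 Conclusion and Open Problems

The reduction of Section 3 uses only that the count is polynomially bounded and that each term reads a bounded number of bits. Edge sizes and the shape of the pattern play no further role.

The error tolerance in Theorem 1.2 still decreases with $k$, because one trial needs up to $2^k$ correct answers from $A$. We do not know whether an absolute constant suffices for every $H$ and $p$.

## References

- **[ABPSS25]** P. Amireddy, A. R. Behera, M. Paraashar, S. Srinivasan, M. Sudan. Low degree local correction over the Boolean cube. SODA 2025. arXiv:2411.07374.
- **[BBB19]** E. Boix-Adserà, M. Brennan, G. Bresler. The average-case complexity of counting cliques in Erdős–Rényi hypergraphs. FOCS 2019. arXiv:1903.08247.
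- **[BRSV17]** M. Ball, A. Rosen, M. Sabin, P. N. Vasudevan. Average-case fine-grained hardness. STOC 2017.
- **[BSS20]** M. Bafna, S. Srinivasan, M. Sudan. Local decoding and testing of polynomials over grids. *Random Structures & Algorithms*, 2020. arXiv:1709.06036.
- **[CMS26]** G. Couteau, N. Melissaris, T. R. Sajith. Hardness self-amplification in linear algebra and fine-grained cryptography. arXiv:2611.04680, 2026.
- **[DLV20]** M. Dalirrooyfard, A. Lincoln, V. Vassilevska Williams. New techniques for proving fine-grained average-case hardness. FOCS 2020. arXiv:2008.06591.
- **[FLR25]** C.-H. Fu, A. Lincoln, R. Reyes. Worst-case and average-case hardness of hypercycle and database problems. arXiv:2504.18640, 2025.
- **[Gol20]** O. Goldreich. On counting $t$-cliques mod 2. ECCC TR20-104, 2020.
- **[GR18]** O. Goldreich, G. N. Rothblum. Counting $t$-cliques: worst-case to average-case reductions and direct interactive proof systems. FOCS 2018.
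- **[HS21]** S. Hirahara, N. Shimizu. Nearly optimal average-case complexity of counting bicliques under SETH. SODA 2021. arXiv:2010.05822.
- **[HS23]** S. Hirahara, N. Shimizu. Hardness self-amplification: simplified, optimized, and unified. STOC 2023. ECCC TR23-026.
- **[HW]** G. H. Hardy, E. M. Wright. *An Introduction to the Theory of Numbers*. Oxford University Press.
- **[LVW18]** A. Lincoln, V. Vassilevska Williams, R. Williams. Tight hardness for shortest cycles and paths in sparse graphs. SODA 2018.
- **[Ree54]** I. S. Reed. A class of multiple-error-correcting codes and the decoding scheme. *Transactions of the IRE Professional Group on Information Theory*, 1954.
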